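\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}{Problem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Monotonicity of entropies and of Wigner negativity\\
for the eigenstates of the harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the position densities of the eigenstates of the quantum
harmonic oscillator form a chain for the majorization order. It follows that
their Shannon entropy and all their R\'enyi entropies increase strictly with
the quantum number. We also prove that the negativity of their Wigner
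functions increases strictly, as was observed numerically by Kenfack and
\.Zyczkowski, and more generally that every $L^q$-norm of these Wigner
functions is monotone. Both results rest on an explicit polynomial solution of
an inhomogeneous first order equation attached to the ladder relations.

\smallskip
\noindent{\bfseries Keywords:}
Hermite functions, Laguerre functions, majorization, R\'enyi entropy,
Wigner negativity, Fock states.

\smallskip
\noindent{\bfseries 2020 Mathematics Subject Classification:}
33C45, 26D15, 81S30, 94A17.
\end{abstract}

%====================================================
\section{Introduction}
%====================================================

Let $H_n$ be the Hermite polynomial of degree $n$, and put
\begin{equation}
\psi_n(x):=\bigl(2^n n!\sqrt\pi\bigr)^{-1/2}H_n(x)e^{-x^2/2}
\qquad(n=0,1,2,\dots).
\end{equation}
These are the normalized eigenfunctions of the harmonic oscillator
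$\frac12(-\partial_x^2+x^2)$, known in quantum optics as the \emph{Fock states}.
The spread of the probability density $\psi_n^2$ is measured by its Shannon and
R\'enyi entropies
\begin{equation}
S_1(n):=-\int_\R\psi_n^2\log\psi_n^2\,dx,\qquad
S_p(n):=\frac1{1-p}\log\int_\R|\psi_n|^{2p}dx\quad(p>0,\ p\ne1).
\end{equation}
In phase space the same state is described by its \emph{Wigner function}
\begin{equation}\label{eq:wigner}
\begin{split}
W_n(x,\xi)&:=\frac1{2\pi}\int_\R\psi_n\Bigl(x+\frac y2\Bigr)
\psi_n\Bigl(x-\frac y2\Bigr)e^{-i\xi y}dy\\
&\phantom{:}=\frac{(-1)^n}{\pi}L_n(2x^2+2\xi^2)\,e^{-x^2-\xi^2},
\end{split}
\end{equation}
where $L_n$ is the Laguerre polynomial (see \cite[Chapter 1]{Fo}). This
function has integral $1$, and $\|W_n\|_1-1$ is called the \emph{Wigner
negativity} of the state. It is a standard measure of non-classicality.

All these quantities have been expected to increase with $n$. For the
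entropies this is seen in numerical tables and plots (see, e.g.,
\cite{NAP,Ol}). For the negativity it was observed numerically by Kenfack and
\.Zyczkowski \cite{KZ} in 2004. Most of the rigorous results concern large $n$.
Van Assche, Y\'a\~nez and Dehesa \cite{VYD} obtained
\begin{equation}\label{eq:asymptotic}
S_1(n)=\log\bigl(\pi\sqrt{2n}\bigr)-1+o(1),
\end{equation}
the asymptotic behaviour of the R\'enyi entropies is found in \cite{ADST}, and
the orders of growth of the norms of Laguerre functions are found in
\cite{Ma}. A formula such as \eqref{eq:asymptotic} does not determine the sign
of $S_1(n+1)-S_1(n)$, even for large $n$. Exact expressions for $S_1(n)$ exist
\cite{TD}, but they involve the zeros of $H_n$. The closest earlier result
valid for every $n$ is the theorem of Sz\'asz \cite{Sza} that $\max|\psi_n|$
decreases, which is the limiting case $p=\infty$. We know of no earlier proof
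of monotonicity for the Shannon entropy or for the negativity.

Our aim is to settle both questions. For two probability densities on an
interval, we say that $\rho_1$ \emph{majorizes} $\rho_2$, and write
$\rho_1\succ\rho_2$, if
\begin{equation}
\int(\rho_1-t)_+\,dx\ge\int(\rho_2-t)_+\,dx\qquad\text{for all }t\ge0.
\end{equation}
This is the continuous form of the order of Hardy, Littlewood and P\'olya
\cite{HLP}. It compares all convex integral functionals at once.

\begin{thm}\label{thm:hermite}
We have
\begin{equation}
\psi_0^2\succ\psi_1^2\succ\psi_2^2\succ\cdots.
\end{equation}
Moreover, $S_p(n)<S_p(n+1)$ for all $n\ge0$ and $0<p<\infty$.
\end{thm}

\begin{thm}\label{thm:wigner}
For all $n\ge0$ and $t\ge0$, we have
\begin{equation}
\iint_{\R^2}(|W_n|-t)_+^2\,dxd\xi\ge\iint_{\R^2}(|W_{n+1}|-t)_+^2\,dxd\xi.
\end{equation}
The sequence $\|W_n\|_q$ is strictly increasing if $1\le q<2$, and strictly
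decreasing if $2<q<\infty$. In particular, the Wigner negativity of $\psi_n$
increases strictly with $n$.
\end{thm}

The two remaining norms, $\|W_n\|_2=(2\pi)^{-1/2}$ and $\|W_n\|_\infty=\pi^{-1}$,
are independent of $n$.

Here is the plan of the paper. In \S\ref{sec:basic} we put the ladder relations
for Hermite and Laguerre functions into a common form and derive a
differential identity from it. Theorem \ref{thm:hermite} is proved in
\S\ref{sec:hermite}. Theorem \ref{thm:wigner} is proved in \S\ref{sec:wigner},
where we treat Laguerre functions of any parameter $\alpha\ge0$. Some
consequences and a remaining problem are collected in \S\ref{sec:remarks}.

The method is the following. Two consecutive functions $u,v$ satisfy a first
order system which depends on one increasing coefficient $s$. If $s$ were
constant, then $\Phi(u^2)-\Phi(v^2)$ would be the derivative of an explicit
expression $K$ along the flow. Since $s$ varies, there is an error term, and we
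show that this term has a fixed sign. The use of an auxiliary function with a
signed derivative goes back to Sonin (see \cite[Chapter VII]{Sze}), and is also
the method of \cite{Sza}. Those auxiliary functions are quadratic and control
extrema, whereas $K$ depends on $\Phi$ and controls integrals.

We mention some related results. Lieb and Solovej \cite{LS} proved that the
Husimi function of a coherent state majorizes that of any other state. Van
Herstraeten, Jabbour and Cerf studied majorization for nonnegative Wigner
functions \cite{VJC1}, and obtained a majorization ladder for the images of
Fock states under Gaussian channels \cite{VJC2}. For Bessel functions, a
comparison of weighted $L^q$-norms of different orders was asked for in
\cite{COS} and recently obtained by Xu \cite{Xu}. None of these results is used
below.

The argument of \S\ref{sec:hermite} is not restricted to the harmonic
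oscillator. In the appendix, \S\ref{sec:appendix}, we extend it to
Schr\"odinger operators with an increasing superpotential, and deduce that the
radial densities of the hydrogen atom in a given shell also form a chain.

All functions below are real valued. We write $y_+=\max(y,0)$, and
$\|\cdot\|_q$ is the $L^q$-norm for Lebesgue measure.

%====================================================
\section{Ladder relations and basic identities}\label{sec:basic}
%====================================================

We consider systems of the form
\begin{equation}\label{eq:system}
u'=\kappa\,(su-v),\qquad v'=\kappa\,(u-sv)
\end{equation}
on an open interval $I$, where $\kappa=\kappa(x)$ is positive and continuous
and $s=s(x)$ is of class $C^1$. To a solution we attach the functions
\begin{equation}
m:=\frac{u^2+v^2}2,\qquad w:=uv,\qquad h:=m-sw.
\end{equation}
Thus $m\ge|w|$, and $m>0$ everywhere unless the solution is identically zero.
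From \eqref{eq:system} we get
\begin{equation}\label{eq:wh}
w'=\kappa\,(u^2-v^2),\qquad m'=sw',\qquad h'=-s'w.
\end{equation}

For $\alpha\ge0$, the Laguerre functions
\begin{equation}
\ell_n^\alpha(x):=(-1)^n\sqrt{\frac{n!}{\Gamma(n+\alpha+1)}}\;
x^{\alpha/2}e^{-x/2}L_n^{(\alpha)}(x)
\end{equation}
are orthonormal in $L^2(0,\infty)$. Our two main examples of \eqref{eq:system}
are as follows.

\begin{lem}\label{lem:ladder}
The system \eqref{eq:system} holds in each of the cases below.
\begin{enumerate}
\item[\upshape(H)] $I=\R$, $(u,v)=(\psi_n,\psi_{n+1})$, $\kappa=\lambda$ and
$s=x/\lambda$, where $\lambda=\sqrt{2n+2}$.
\item[\upshape(L)] $I=(0,\infty)$, $(u,v)=(\ell_n^\alpha,\ell_{n+1}^\alpha)$,
$\kappa=\lambda/x$ and $s=x/(2\lambda)-c$, where
\[
\lambda=\sqrt{(n+1)(n+1+\alpha)},\qquad c=\frac{2n+2+\alpha}{2\lambda}\ge1.
\]
\end{enumerate}
In both cases $s'>0$, and $h$ tends to $0$ at both ends of $I$.
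\end{lem}

\begin{proof}
Case (H) consists of the relations $(x-\partial_x)\psi_n=\lambda\psi_{n+1}$ and
$(x+\partial_x)\psi_{n+1}=\lambda\psi_n$. Case (L) follows from the classical
formulas (see \cite[\S5.1]{Sze})
\begin{align*}
x\,\partial_xL_n^{(\alpha)}&=(n+1)L_{n+1}^{(\alpha)}-(n+1+\alpha-x)L_n^{(\alpha)},\\
x\,\partial_xL_{n+1}^{(\alpha)}&=(n+1)L_{n+1}^{(\alpha)}-(n+1+\alpha)L_n^{(\alpha)}.
\end{align*}
At an infinite end, $h$ decays at least exponentially. In case (L), at $x=0$,
we have $u=v=0$ if $\alpha>0$. If $\alpha=0$, we have $v=-u$ and $s=-1$ there,
so that $h=\frac12(u+v)^2=0$.
\end{proof}

\begin{lem}\label{lem:positive}
Let $(u,v)$ be a nonzero solution of \eqref{eq:system}. If $s'>0$ and $h$ tends
to $0$ at both ends of $I$, then $h>0$ on $I$.
\end{lem}

\begin{proof}
Otherwise $h$ attains a minimum $\le0$ at a point of $I$. By \eqref{eq:wh} we
have $w=0$ at this point. Then $h=m>0$ there, which is a contradiction.
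\end{proof}

Now let $\Phi$ be a real polynomial with $\Phi(0)=0$. The divided difference of
$\Phi$ at $u^2$ and $v^2$ is a symmetric polynomial in $u^2$ and $v^2$. Hence
there is a polynomial $D(m,w)$, even in $w$, such that
\begin{equation}\label{eq:D}
D\Bigl(\frac{u^2+v^2}2,\,uv\Bigr)=\frac{\Phi(u^2)-\Phi(v^2)}{u^2-v^2}.
\end{equation}
We define two polynomials in the independent variables $s,h,w$ by
\begin{align}
K(s,h,w)&:=\int_0^wD(h+sz,z)\,dz,\label{eq:K}\\
E(s,h,w)&:=\int_0^w(w-z)D_m(h+sz,z)\,dz=\int_0^wK_h(s,h,z)\,dz.\label{eq:E}
\end{align}
Subscripts on $D$ and $K$ denote partial derivatives.

\begin{prop}\label{prop:identity}
Along any solution of \eqref{eq:system}, we have
\begin{equation}\label{eq:identity}
\frac d{dx}K(s,h,w)=\kappa\bigl(\Phi(u^2)-\Phi(v^2)\bigr)-s'E(s,h,w).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:wh}, the left-hand side equals
$\kappa(u^2-v^2)K_w-s'(wK_h-K_s)$. From \eqref{eq:K} we see that
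$K_w=D(m,w)$ and $wK_h-K_s=E$.
\end{proof}

%====================================================
\section{Majorization of $\psi_n^2$ and monotonicity of $S_p(n)$}\label{sec:hermite}
%====================================================

We show that the error term $E$ is nonnegative when $\Phi$ is convex. The
integrand $D_m$ in \eqref{eq:E} need not be nonnegative, so we study its
integral $K_h$ instead.

\begin{lem}\label{lem:key}
Suppose that $\Phi''\ge0$ on $[0,\infty)$. If the real numbers $s,h,w$ satisfy
$h>0$ and $h+sw>|w|$, then $wK_h(s,h,w)\ge0$.
\end{lem}

\begin{proof}
Since $D$ is even in $w$, we have $K(-s,h,-w)=-K(s,h,w)$. Thus we may assume
that $w>0$.

We first express $K_h$ through the system with constant coefficients. Let
$U(r),V(r)$ be the solution of
\begin{equation}
\dot U=sU-V,\qquad\dot V=U-sV,\qquad U(0)=\sqrt{2h},\quad V(0)=0.
\end{equation}
By \eqref{eq:wh}, the quantity $\frac12(U^2+V^2)-sUV$ is constantly equal to
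$h$. The product $z=UV$ therefore satisfies
\[
\dot z=U^2-V^2,\qquad \dot z^2=4\bigl((h+sz)^2-z^2\bigr).
\]
We have $z(0)=0$, $\dot z(0)>0$, and $h+sz>z$ for $0\le z\le w$. Hence $z$
increases until it reaches $w$ at a finite time $\tau$, and $U>V>0$ on
$(0,\tau]$. Put
\[
a:=U(\tau)^2,\qquad b:=V(\tau)^2,
\]
so that $a>b>0$. We apply Proposition \ref{prop:identity} to the solution
$\sqrt\eta\,(U,V)$, where $\eta>0$, and obtain
\[
K(s,\eta h,\eta w)=\int_0^\tau\bigl(\Phi(\eta U^2)-\Phi(\eta V^2)\bigr)dr.
\]
Differentiation at $\eta=1$ gives
\begin{equation}\label{eq:Kh}
hK_h(s,h,w)=\int_0^\tau\bigl(U^2\Phi'(U^2)-V^2\Phi'(V^2)\bigr)dr
-w\,\frac{\Phi(a)-\Phi(b)}{a-b}.
\end{equation}
The right-hand side vanishes for linear $\Phi$, because
\begin{equation}\label{eq:w}
w=\int_0^\tau(U^2-V^2)\,dr.
\end{equation}
Inserting $\Phi(\rho)=\Phi'(0)\rho+\int_0^\infty\Phi''(t)(\rho-t)_+dt$ into
\eqref{eq:Kh}, we find that $hK_h=\int_0^\infty\Phi''(t)k(t)\,dt$, where
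\begin{equation}\label{eq:k}
k(t):=\int_0^\tau\bigl(U^2\one_{\{U^2>t\}}-V^2\one_{\{V^2>t\}}\bigr)dr
-w\,\frac{(a-t)_+-(b-t)_+}{a-b}.
\end{equation}
It remains to prove that $k(t)\ge0$ for $t>0$.

The conservation of $h$ can be written in either of the forms
\begin{equation}\label{eq:energy}
\dot U^2=2h+(s^2-1)U^2,\qquad\dot V^2=2h+(s^2-1)V^2.
\end{equation}
We have $\dot V>0$ on $[0,\tau]$. Indeed, this follows from $U>V\ge0$ if
$s\le1$, and from \eqref{eq:energy} and $\dot V(0)>0$ if $s>1$. In particular
$V^2\le b$ on $[0,\tau]$, and so \eqref{eq:k} shows that
\begin{equation}\label{eq:large_t}
k(t)\ge0\quad(t\ge a),\qquad\liminf_{t\uparrow a}k(t)\ge0.
\end{equation}

To treat $0<t<a$, we introduce
\[
G(t):=\int_0^{\sqrt t}\frac{y^2\,dy}{\sqrt{2h+(s^2-1)y^2}}
\qquad\bigl(0\le t\le\max(a,2h)\bigr).
\]
By \eqref{eq:energy} the radicand is nonnegative at $y^2=a$ and at $y^2=2h$,
and hence positive for $y^2<\max(a,2h)$. The function $G$ is increasing and
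convex, since $G'(t)=\frac12(2h/t+s^2-1)^{-1/2}$. The substitution $y=V(r)$
gives
\begin{equation}\label{eq:Vpart}
\int_0^\tau V^2\one_{\{V^2\le t\}}dr=G(\min(t,b)).
\end{equation}
If $|s|<1$, then $U$ is concave on $[0,\tau]$, because $\ddot U=(s^2-1)U$. If
$|s|\ge1$, then $\dot U$ does not vanish, by \eqref{eq:energy}. In either case,
as $U(\tau)^2=a>t$, the set $\{r\in[0,\tau]:U^2\le t\}$ is empty when $t<2h$.
When $t\ge2h$, it is an initial interval on which $\dot U>0$ and $U$ runs from
$\sqrt{2h}$ to $\sqrt t$. Consequently,
\begin{equation}\label{eq:Upart}
\int_0^\tau U^2\one_{\{U^2\le t\}}dr=\bigl(G(t)-G(2h)\bigr)_+.
\end{equation}
Substituting \eqref{eq:w}, \eqref{eq:Vpart} and \eqref{eq:Upart} into
\eqref{eq:k}, we arrive at
\begin{equation}
k(t)=G(\min(t,b))-\bigl(G(t)-G(2h)\bigr)_++w\,\frac{(t-b)_+}{a-b}
\qquad(0<t<a).
\end{equation}
For $0<t\le b$ this equals $\min(G(t),G(2h))$, which is positive. On $[b,a)$ it
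is an affine function minus a convex function, and hence concave. Since
$k(b)>0$, it follows from \eqref{eq:large_t} that $k\ge0$ on $[b,a)$ as well.
\end{proof}

\begin{cor}\label{cor:E}
Suppose that $\Phi''\ge0$ on $[0,\infty)$. If $h>0$ and $h+sw\ge|w|$, then
$E(s,h,w)\ge0$.
\end{cor}

\begin{proof}
For $z$ strictly between $0$ and $w$ we have $h+sz>|z|$. By
Lemma \ref{lem:key}, $wK_h(s,h,z)\ge0$ for these $z$. Now use the second
expression in \eqref{eq:E}.
\end{proof}

We are now ready to compare $\psi_n$ with $\psi_{n+1}$.

\begin{thm}[Theorem \ref{thm:hermite}]\label{thm:hermite2}
For every $n\ge0$ we have $\psi_n^2\succ\psi_{n+1}^2$, and $S_p(n)<S_p(n+1)$ for
$0<p<\infty$.
\end{thm}

\begin{proof}
We are in case (H). The polynomial $K$ is divisible by $w$, so $K(s,h,w)\to0$ as
$x\to\pm\infty$. Integrating \eqref{eq:identity}, we get
\begin{equation}\label{eq:hermite_identity}
\int_\R\bigl(\Phi(u^2)-\Phi(v^2)\bigr)dx=\frac1{2n+2}\int_\R E(s,h,w)\,dx.
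\end{equation}
By Lemma \ref{lem:positive} and Corollary \ref{cor:E}, this is nonnegative for
every polynomial $\Phi$ which vanishes at $0$ and is convex on $[0,\infty)$. For
$\Phi(\rho)=\rho^2$ we have $D=2m$ and $E=w^2$, so it is then strictly positive.

Let $T$ be an upper bound for $u^2$ and $v^2$, and put
\[
\delta(t):=\int_\R\bigl((u^2-t)_+-(v^2-t)_+\bigr)dx
=\int_\R\bigl(\min(v^2,t)-\min(u^2,t)\bigr)dx.
\]
This function is continuous for $t\ge0$ and vanishes for $t\ge T$. Let $\Phi$
be a polynomial as above, or one of the functions $\rho\log\rho$ and
$\rho^p/(p-1)$ with $p>0$, $p\ne1$. Then
\[
\Phi(\rho)=\Phi'(T)\rho-\int_0^T\min(\rho,t)\,\Phi''(t)\,dt\qquad(0\le\rho\le T),
\]
and $\Phi(u^2)$ and $\Phi(v^2)$ are integrable. Tonelli's theorem yields
\begin{equation}\label{eq:delta}
\int_\R\bigl(\Phi(u^2)-\Phi(v^2)\bigr)dx=\int_0^T\Phi''(t)\,\delta(t)\,dt.
\end{equation}
Choosing $\Phi''=P^2$, we see that $\int_0^TP^2\delta\,dt\ge0$ for every real
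polynomial $P$. By the Weierstrass approximation theorem, $\delta\ge0$. This is
the relation $u^2\succ v^2$.

The case $\Phi(\rho)=\rho^2$ shows that $\delta$ is not identically zero. For
$\rho\log\rho$ and $\rho^p/(p-1)$ we have $\Phi''>0$ on $(0,T]$, so
\eqref{eq:delta} is strictly positive. This means that $S_p(n)<S_p(n+1)$.
\end{proof}

%====================================================
\section{Norm inequalities for $\ell_n^\alpha$ and $W_n$}\label{sec:wigner}
%====================================================

We turn to case (L). Here $\kappa$ is not constant, and $K$ has to be multiplied
by a weight and corrected by a function of $h$. It is convenient to work with
the even polynomial $f(y):=\Phi(y^2)$.

\begin{prop}\label{prop:laguerre}
In case {\upshape(L)}, we have
\begin{equation}\label{eq:laguerre_identity}
\int_0^\infty\bigl(f(u)-f(v)\bigr)dx
=\frac1\lambda\int_0^\infty\!\!\int_0^w(w-z)\,(cD_m-D_w)(h+sz,z)\,dzdx.
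\end{equation}
\end{prop}

\begin{proof}
Put
\[
\Lambda(x):=\frac x\lambda K(s,h,w)+2\int_0^hD(y,0)\,dy.
\]
This tends to $0$ as $x\to0$ and as $x\to\infty$, because $h$ does so and $K$
is a polynomial divisible by $w$. We have $\kappa=\lambda/x$, $s'=1/(2\lambda)$
and $xs'=s+c$. Therefore \eqref{eq:wh} and \eqref{eq:identity} give
\[
\Lambda'=f(u)-f(v)+\frac1\lambda\bigl(K-wD(h,0)-(s+c)E\bigr).
\]
On the other hand, an integration by parts in \eqref{eq:K} shows that
\[
K-wD(h,0)=\int_0^w(w-z)\,(sD_m+D_w)(h+sz,z)\,dz.
\]
We insert this and \eqref{eq:E} into the formula for $\Lambda'$, and integrate
over $(0,\infty)$.
\end{proof}

The sign of the new integrand is governed by the third derivative of $f$.

\begin{lem}\label{lem:cone}
If $f'''\ge0$ on $[0,\infty)$, then $D_m(m,w)\ge|D_w(m,w)|$ for $m\ge|w|$.
\end{lem}

\begin{proof}
By continuity we may assume that $m>|w|$. Write $m=\sigma^2+\mu^2$ and
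$w=\sigma^2-\mu^2$ with $\sigma,\mu>0$. Taking $u=\sigma+\mu$ and $v=\sigma-\mu$
in \eqref{eq:D}, we get
\[
D(\sigma^2+\mu^2,\sigma^2-\mu^2)=\frac{f(\sigma+\mu)-f(\sigma-\mu)}{4\sigma\mu}
=\frac1{4\sigma}\int_{-1}^1f'(\sigma+\mu r)\,dr.
\]
Differentiation with respect to $\mu$ gives
\[
2\mu\,(D_m-D_w)=\frac1{4\sigma}\int_0^1
r\bigl(f''(\sigma+\mu r)-f''(\sigma-\mu r)\bigr)dr.
\]
The function $f''$ is even and is nondecreasing on $[0,\infty)$, and
$|\sigma-\mu r|\le\sigma+\mu r$. Hence $D_m\ge D_w$. Since $D$ is even in $w$,
we also have $D_m\ge-D_w$.
\end{proof}

These two statements lead to the following.

\begin{thm}\label{thm:laguerre}
Let $\alpha\ge0$ and $n\ge0$. Then
\begin{equation}\label{eq:second_order}
\int_0^\infty(|\ell_n^\alpha|-t)_+^2\,dx\ge
\int_0^\infty(|\ell_{n+1}^\alpha|-t)_+^2\,dx\qquad(t\ge0).
\end{equation}
Moreover, $\|\ell_n^\alpha\|_q<\|\ell_{n+1}^\alpha\|_q$ if $1\le q<2$, and
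$\|\ell_n^\alpha\|_q>\|\ell_{n+1}^\alpha\|_q$ if $2<q<\infty$.
\end{thm}

\begin{proof}
Put
\[
\varepsilon(t):=\int_0^\infty\bigl((|u|-t)_+^2-(|v|-t)_+^2\bigr)dx.
\]
This function is continuous on $[0,\infty)$, and it vanishes for large $t$
because $u$ and $v$ are bounded. Given a real polynomial $P$, let $f$ be the
even polynomial with $f(0)=f''(0)=0$ and $f'''(y)=yP(y^2)^2$. Taylor's formula
reads $f(y)=\frac12\int_0^\infty f'''(t)(|y|-t)_+^2\,dt$, and so
\begin{equation}\label{eq:epsilon}
\int_0^\infty\bigl(f(u)-f(v)\bigr)dx
=\frac12\int_0^\infty tP(t^2)^2\varepsilon(t)\,dt.
\end{equation}
By Lemma \ref{lem:positive} we have $h>0$. Hence the points $(h+sz,z)$ in
\eqref{eq:laguerre_identity}, which form the segment from $(h,0)$ to $(m,w)$,
lie in the cone of Lemma \ref{lem:cone}. Since $c\ge1$, we have
$cD_m-D_w\ge0$ at these points. The inner integral in
\eqref{eq:laguerre_identity} is then nonnegative for either sign of $w$. Thus
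\eqref{eq:epsilon} is nonnegative for every $P$. Polynomials in $t^2$ are dense
in the continuous functions on any interval $[0,T]$, so $\varepsilon\ge0$. This
proves \eqref{eq:second_order}.

For $f(y)=y^4$, the right-hand side of \eqref{eq:laguerre_identity} equals
$(c/\lambda)\int_0^\infty w^2dx>0$. Hence $\varepsilon$ is not identically zero.
Put $c_q:=\frac12q(q-1)(q-2)$. For $y\ge0$ we have
\[
y^q=\begin{cases}
\displaystyle c_q\int_0^\infty(y-t)_+^2\,t^{q-3}dt&(q>2),\\[2ex]
\displaystyle c_q\int_0^\infty\bigl((y-t)_+^2-y^2\bigr)t^{q-3}dt&(1<q<2).
\end{cases}
\]
In each case the integrand has a fixed sign. Using Tonelli's theorem and
$\|u\|_2=\|v\|_2$, we obtain
\[
\|u\|_q^q-\|v\|_q^q=c_q\int_0^\infty\varepsilon(t)\,t^{q-3}dt.
\]
This proves the strict inequalities for $q>1$, $q\ne2$.

Finally we treat $q=1$. Let $\theta(r):=1-(1-r)_+^2$ for $r\ge0$. This function
is nondecreasing, satisfies $0\le\theta(r)\le\min(1,2r)$, and equals $1$ for
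$r\ge1$. From the identity $(y-t)_+^2=y^2-2ty+t^2\theta(y/t)$ and the inequality
$\varepsilon(t)\ge0$, we get
\begin{equation}\label{eq:L1}
\|v\|_1-\|u\|_1\ge\frac t2\int_0^\infty
\bigl(\theta(|v|/t)-\theta(|u|/t)\bigr)dx\qquad(t>0).
\end{equation}
The polynomial factor of $v$ has higher degree than that of $u$. Hence there is
an $X$ such that $|v(x+1)|\ge|u(x)|$ for $x\ge X$. The integral in
\eqref{eq:L1} is therefore at least
\[
\int_0^{X+1}\theta(|v|/t)\,dx-\int_0^X\theta(|u|/t)\,dx.
\]
Since $u$ and $v$ have finitely many zeros, this tends to $1$ as $t\to0$.
Taking $t$ small in \eqref{eq:L1}, we conclude that $\|v\|_1>\|u\|_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wigner}]
By \eqref{eq:wigner} we have $W_n(x,\xi)=\pi^{-1}\ell_n^0(2x^2+2\xi^2)$. Polar
coordinates give
\[
\iint_{\R^2}F(|W_n|)\,dxd\xi
=\frac\pi2\int_0^\infty F\bigl(|\ell_n^0(y)|/\pi\bigr)dy
\]
for every measurable $F\ge0$. Hence the theorem is the case $\alpha=0$ of
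Theorem \ref{thm:laguerre}.
\end{proof}

%====================================================
\section{Remarks on other states and smaller exponents}\label{sec:remarks}
%====================================================

\begin{rem}
Let $W_{j,k}$ be the cross-Wigner function of $\psi_j$ and $\psi_k$. For
$j\ge k$ one has $|W_{j,k}(x,\xi)|=\pi^{-1}|\ell_k^{j-k}(2x^2+2\xi^2)|$ (see
\cite[Chapter 1]{Fo}). By Theorem \ref{thm:laguerre}, all the inequalities of
Theorem \ref{thm:wigner} remain true when $W_n$ and $W_{n+1}$ are replaced by
$W_{j,k}$ and $W_{j+1,k+1}$.
\end{rem}

\begin{rem}
If $\rho_1\succ\rho_2$, then $\rho_1\otimes\rho\succ\rho_2\otimes\rho$ for every
probability density $\rho$, as one sees by fixing the second variable. Also,
the entropies are additive and the $L^q$-norms are multiplicative under tensor
products. Thus Theorems \ref{thm:hermite} and \ref{thm:wigner} hold for the
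eigenstates $\psi_{n_1}\otimes\dots\otimes\psi_{n_d}$ of the $d$-dimensional
oscillator, with respect to each quantum number.
\end{rem}

The exponents $0<q<1$ are not covered by Theorem \ref{thm:wigner}. The reason is
that the derivative of $|y|^q$ is then unbounded at the origin, and $\pm|y|^q$
is no longer a limit of the functions allowed in Lemma \ref{lem:cone}. Since
$\rho\mapsto(\sqrt\rho-t)_+^2$ is convex, a positive answer to the next question
would contain \eqref{eq:second_order} and would also cover these exponents.

\begin{prob}
Is it true that $(\ell_n^\alpha)^2\succ(\ell_{n+1}^\alpha)^2$ for all $n\ge0$ and
$\alpha\ge0$?
\end{prob}

%====================================================
\section{Appendix}\label{sec:appendix}
%====================================================

Lemma \ref{lem:key} does not involve the way in which $s$ depends on $x$. We
use this to extend Theorem \ref{thm:hermite} to other pairs of eigenfunctions
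related by the factorization method \cite{IH}.

\begin{prop}\label{prop:general}
Let $\varphi$ be a $C^1$ function on an open interval $I$ with $\varphi'>0$. Let
$\lambda>0$, and let $v$ be a solution of
\begin{equation}\label{eq:schrodinger}
-v''+(\varphi^2-\varphi')v=\lambda^2v
\end{equation}
with $\|v\|_2=1$. Put $u:=(v'+\varphi v)/\lambda$. If $u$, $v$ and $\varphi uv$
tend to $0$ at both ends of $I$, then $\|u\|_2=1$ and $u^2\succ v^2$.
\end{prop}

\begin{proof}
We have $v'=\lambda u-\varphi v$, and \eqref{eq:schrodinger} gives
$u'=\varphi u-\lambda v$. This is \eqref{eq:system} with $\kappa=\lambda$ and
$s=\varphi/\lambda$. By assumption, $m$, $w$ and $h$ tend to $0$ at both ends of
$I$. In particular $u$ and $v$ are bounded, and $h>0$ by
Lemma \ref{lem:positive}. Integrating $w'=\lambda(u^2-v^2)$, we get $\|u\|_2=1$.

In \eqref{eq:K}, the polynomial $D$ is evaluated on the segment from $(h,0)$ to
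$(m,w)$, which stays in a bounded set. Hence $K=O(|w|)$ tends to $0$ at both
ends. For a polynomial $\Phi$ which vanishes at $0$ and is convex on
$[0,\infty)$, Proposition \ref{prop:identity} and Corollary \ref{cor:E} give
\[
\int_I\bigl(\Phi(u^2)-\Phi(v^2)\bigr)dx
=\frac1{\lambda^2}\int_I\varphi'\,E(s,h,w)\,dx\ge0.
\]
The relation $u^2\succ v^2$ now follows from \eqref{eq:delta}, exactly as in the
proof of Theorem \ref{thm:hermite2}.
\end{proof}

The choice $\varphi(x)=x$ gives back the Hermite functions. For a second
example, let $P_{n,l}$ $(0\le l\le n-1)$ be the reduced radial wave functions of
the hydrogen atom. Thus $P_{n,l}(r)$ is $r^{l+1}e^{-r/n}$ times a polynomial, is
normalized in $L^2(0,\infty)$, and satisfies
\[
-P_{n,l}''+\Bigl(\frac{l(l+1)}{r^2}-\frac2r\Bigr)P_{n,l}=-\frac1{n^2}P_{n,l}.
\]

\begin{cor}
For every $n\ge2$ we have
\begin{equation}
P_{n,n-1}^2\succ P_{n,n-2}^2\succ\dots\succ P_{n,0}^2.
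\end{equation}
\end{cor}

\begin{proof}
Let $0\le l\le n-2$. The function $v=P_{n,l}$ satisfies \eqref{eq:schrodinger}
with
\[
\varphi(r)=\frac1{l+1}-\frac{l+1}r,\qquad
\lambda^2=\frac1{(l+1)^2}-\frac1{n^2},
\]
and the ladder relation for the Coulomb problem \cite{IH} states that
$(v'+\varphi v)/\lambda=\pm P_{n,l+1}$. We have $\varphi'>0$. The functions $u$,
$v$ and $\varphi uv$ are $O(r)$ as $r\to0$ and decay exponentially as
$r\to\infty$. Hence Proposition \ref{prop:general} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADST}
A. I. Aptekarev, J. S. Dehesa, P. S\'anchez-Moreno and D. N. Tulyakov,
Asymptotics of $L_p$-norms of Hermite polynomials and R\'enyi entropy of Rydberg
oscillator states, arXiv:1305.3071.

\bibitem{COS}
E. Carneiro, D. Oliveira e Silva and M. Sousa,
Sharp mixed norm spherical restriction, arXiv:1710.10365.

\bibitem{Fo}
G. B. Folland, \emph{Harmonic Analysis in Phase Space},
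Princeton University Press, 1989.

\bibitem{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed.,
Cambridge University Press, 1952.

\bibitem{IH}
L. Infeld and T. E. Hull, The factorization method,
\emph{Rev. Mod. Phys.} \textbf{23} (1951), 21--68.

\bibitem{KZ}
A. Kenfack and K. \.Zyczkowski, Negativity of the Wigner function as an indicator
of non-classicality, \emph{J. Opt. B} \textbf{6} (2004), 396--404.

\bibitem{LS}
E. H. Lieb and J. P. Solovej, Proof of an entropy conjecture for Bloch coherent
spin states and its generalizations, \emph{Acta Math.} \textbf{212} (2014),
379--398.

\bibitem{Ma}
C. Markett, Mean Ces\`aro summability of Laguerre expansions and norm estimates
with shifted parameter, \emph{Anal. Math.} \textbf{8} (1982), 19--37.

\bibitem{NAP}
W. S. Nascimento, M. M. de Almeida and F. V. Prudente, Information and quantum
theories: an analysis in one-dimensional systems, arXiv:1903.02604.

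\bibitem{Ol}
O. Olendski, R\'enyi and Tsallis entropies: three analytic examples,
arXiv:1811.09089.

\bibitem{Sza}
O. Sz\'asz, On the relative extrema of the Hermite orthogonal functions,
\emph{J. Indian Math. Soc.} \textbf{15} (1951), 129--134.

\bibitem{Sze}
G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
American Mathematical Society, 1975.

\bibitem{TD}
I. V. Toranzo and J. S. Dehesa, Exact Shannon entropies for the multidimensional
harmonic states, arXiv:1811.01775.

\bibitem{VYD}
W. Van Assche, R. J. Y\'a\~nez and J. S. Dehesa, Entropy of orthogonal polynomials
with Freud weights and information entropies of the harmonic oscillator
potential, \emph{J. Math. Phys.} \textbf{36} (1995), 4106--4118.

\bibitem{VJC1}
Z. Van Herstraeten, M. G. Jabbour and N. J. Cerf, Continuous majorization in
quantum phase space, arXiv:2108.09167.

\bibitem{VJC2}
Z. Van Herstraeten, M. G. Jabbour and N. J. Cerf, Majorization ladder in bosonic
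Gaussian channels, \emph{AVS Quantum Sci.} \textbf{5} (2023), 011401.

\bibitem{Xu}
Z. Xu, Sharp radial--angular mixed norm Fourier extension and global stability on
spheres, arXiv:2610.19648.

\end{thebibliography}

\end{document}
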